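\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\defeq}{\coloneqq}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gap}{gap}

\title{Glauber Dynamics for Colorings:\\ A Short Proof of Rapid Mixing above $(1+1/\ee)\Delta$ via Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
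Yang recently proved that $q\ge(1+1/\ee+\gamma)\Delta$ colors give the Glauber dynamics for proper colorings a spectral gap of $\Omega_\gamma(1/n)$ on all $n$-vertex graphs of large maximum degree $\Delta$.
We give a short, self-contained proof.
We write the Laplacian as a sum of one operator per color, and observe that the output of each operator has mean zero under the hard-core models hidden in the corresponding color class.
The Cauchy--Schwarz inequality then replaces the entire resolvent analysis of the original argument.
\end{abstract}

\section{Introduction}

How many colors are needed before a random proper coloring of a graph can be generated efficiently?
The standard test case is the heat-bath \emph{Glauber dynamics}.
Each of its steps erases the color of a random vertex and draws a new one uniformly from the colors that keep the coloring proper.
With $q$ colors and maximum degree $\Delta$, this chain is irreducible once $q\ge\Delta+2$, and no further condition is believed to be necessary.

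\begin{conjecture*}[see \cite{Jer95}]
  The Glauber dynamics with $q\ge\Delta+2$ colors has mixing time polynomial in the number $n$ of vertices, on all graphs of maximum degree $\Delta$.
\end{conjecture*}

Coupling settles the range $q>2\Delta$~\cite{Jer95,SS97}.
Vigoda's flip dynamics brought the constant down to $11/6$~\cite{Vig00}, and refinements of his method reached $11/6-\varepsilon_0$~\cite{CDMPP19} and, for $\Delta\ge125$, the value $1.809$~\cite{CV25}.
Spectral arguments have since gone further for large $\Delta$.
Li and Oveis Gharan~\cite{LO26} obtained $1.7408$, and Yang~\cite{Yan26} obtained every constant above $1+1/\ee\approx1.368$.

This paper gives a simpler proof of Yang's theorem.

\begin{theorem}[\cite{Yan26}]\label{thm:main}
  Each $\gamma>0$ admits constants $\Delta_0(\gamma)<\infty$ and $\kappa_\gamma>0$ with the following property.
  Let $\Delta\ge\Delta_0(\gamma)$ and $q\ge(1+1/\ee+\gamma)\Delta$, and let $P$ be the Glauber dynamics on the proper $q$-colorings of a graph with $n$ vertices and all degrees at most $\Delta$.
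  Then
  \[
    \gap(P)\ge\frac{\kappa_\gamma}{n}
    \qquad\text{and}\qquad
    \tmix(P,\varepsilon)\le\frac{n}{\kappa_\gamma}\Bigl(n\log q+\log\frac1\varepsilon\Bigr)
    \quad\text{for all }\varepsilon\in(0,1).
  \]
\end{theorem}

Our constants are explicit, with $\kappa_\gamma=\Omega(\gamma^6)$ and $\Delta_0(\gamma)=O(\gamma^{-6})$ for $\gamma\le1$.
The only facts we quote without proof are irreducibility and the textbook bound on total variation distance in terms of the spectral gap.

\subsection*{Related work}

\paragraph{Colorings of restricted graphs.}
For large $\Delta$, the constant can be taken arbitrarily close to $1$ if short cycles are excluded~\cite{JMV26,CL26}; Chen and Liu~\cite{CL26} need only girth five.
It is known that $\Delta+3$ colors suffice when the girth is large in terms of $\Delta$~\cite{CLMM23}, and that $\Delta+5$ suffice on line graphs~\cite{Haq26}.
A fuller survey appears in~\cite{Yan26}.

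\paragraph{Bochner-type inequalities.}
Bounding a spectral gap by expanding the square of the generator is a classical method for diffusions~\cite{BE85} and particle systems~\cite{BCDP06}.
It was recently applied to the hard-core model in~\cite{GJMPPS26} and to colorings in~\cite{CL26,Haq26,LO26,Yan26}.

\paragraph{The hard-core model.}
Weitz~\cite{Wei06} proved correlation decay up to the tree uniqueness threshold, which is about $\ee/\Delta$.
Spectral independence turns such decay into rapid mixing~\cite{ALO20,CLV20}.
Chen, Feng, Yin, and Zhang~\cite{CFYZ21} used their field dynamics to make the spectral gap uniform in $\Delta$, and this method was developed further in~\cite{CE22,CCYZ24,CCCYZ25}.

\section{Overview of the proof}

Let $Q_v$ subtract from a function its average over the color of $v$, and let $L\defeq\sum_vQ_v=n(\Id-P)$.
It suffices to prove $\norm{Lf}^2\ge\kappa_\gamma\ip f{Lf}$ for all $f$.
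We write $L=\sum_cD_c$, with one operator for each color $c$:
\[
  D_cf\defeq\sum_vQ_v\bigl(\one\{\sigma_v=c\}\,Q_vf\bigr).
\]
Following the plan of~\cite{Yan26}, we then estimate $\sum_c\norm{D_cf}^2$ from both sides.

\paragraph{The local comparison.}
The functions $D_cf$ are at worst slightly negatively correlated in total:
\[
  \sum_c\norm{D_cf}^2\le\norm{Lf}^2+O(1/\Delta)\,\ip f{Lf}.
\]
This is checked one pair of vertices at a time, and only adjacent pairs require a calculation.

\paragraph{Hidden hard-core models.}
Conceal the color class $I$ of $c$ by giving each of its vertices another available color at random, and call the resulting coloring $\eta$.
Yang observed that, given $\eta$, the set $I$ is a hard-core model with activities at most $1/(q-\Delta-1)$.
In the range of Theorem~\ref{thm:main} these activities lie below $\ee/\Delta$.
The hard-core Poincar\'e inequality therefore bounds the conditional variances $W_c\defeq\E\Var(f\mid\eta)$ by $\sum_cW_c=O_\gamma(1)\ip f{Lf}$.

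\paragraph{Orthogonality.}
This bound says nothing about how $f$ varies with $\eta$.
Our main observation is that no such information is needed, because
\[
  \E[D_cf\mid\eta]=0.
\]
Thus $\ip f{D_cf}$ is unchanged if we subtract $\E[f\mid\eta]$ from the first argument, and Cauchy--Schwarz gives
\[
  \ip f{Lf}=\sum_c\ip f{D_cf}\le\Bigl(\sum_cW_c\Bigr)^{1/2}\Bigl(\sum_c\norm{D_cf}^2\Bigr)^{1/2}.
\]
Hence $\sum_c\norm{D_cf}^2=\Omega_\gamma(1)\ip f{Lf}$.
Together with the local comparison, this proves the theorem.

\paragraph{Comparison with earlier work.}
The hidden hard-core model is due to Yang~\cite{Yan26}.
The single-color operators of that paper differ from $D_cf$ by the term $\sum_v\one\{c\in A_v\}Q_vf/|A_v|$, where $A_v$ is the set of colors available at $v$.
This term is not centered given $\eta$.
The lower bound in~\cite{Yan26} instead goes through a splitting into mean and variance parts, smoothing by resolvents, an auxiliary chain on the colorings $\eta$, perturbation bounds for the hidden dynamics, and estimates on mixed second differences.
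None of these appears here.

The summand of $D_c$ at $v$ is $1-1/|A_v|$ times a rank-one projection used by Li and Oveis Gharan~\cite{LO26} in their analysis of cones.
Up to this normalization, our local comparison is the inequality proved in Section~4 of their paper; we give a direct proof.
The new step is the orthogonality relation, which links their operators to Yang's hidden model.

The hard-core Poincar\'e inequality is imported from~\cite{CFYZ21} in~\cite{Yan26}, and a reader who accepts it can stop after Section~\ref{sec:hidden}.
Since \cite{CFYZ21} states it for equal activities, Section~\ref{sec:hardcore} gives a short proof, by known methods, of the version we need.

\section{Preliminaries}

\subsection{Markov chains}

Let $P$ be an irreducible chain on a finite set $\Omega$, reversible with respect to $\mu$.
We write $\ip fg\defeq\E_\mu[fg]$ and $\norm f^2\defeq\ip ff$.
The \emph{spectral gap} $\gap(P)$ is the least positive eigenvalue of $\Id-P$.
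The \emph{mixing time} $\tmix(P,\varepsilon)$ is the least $t$ such that $\dTV(P^t(\sigma,\cdot),\mu)\le\varepsilon$ for all $\sigma$.
If $P$ is positive semidefinite, then~\cite[Chapter~12]{LP17}
\begin{equation}\label{eq:mixing}
  \dTV\bigl(P^t(\sigma,\cdot),\mu\bigr)\le\mu(\sigma)^{-1/2}\,\ee^{-t\gap(P)}.
\end{equation}

\subsection{Proper colorings}

Fix a graph $G$ on a set $V$ of $n$ vertices, with all degrees at most $\Delta$, where $\Delta\ge1$.
We assume throughout that $q\ge\Delta+4$, and put
\[
  \delta\defeq\frac1{q-\Delta}\le\frac14.
\]
Let $\mu$ be uniform on the set $\Omega$ of proper $q$-colorings, and let $\sigma\sim\mu$.
We write $\sigma_{-v}$ for the colors of the vertices other than $v$, and $\sigma^{v\gets c}$ for $\sigma$ with the color of $v$ replaced by $c$.
The set $A_v=A_v(\sigma)$ of colors that appear on no neighbor of $v$ is determined by $\sigma_{-v}$, and $|A_v|\ge1/\delta$.
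Moreover,
\[
  p_{v,c}(\sigma)\defeq\PP(\sigma_v=c\mid\sigma_{-v})=\frac{\one\{c\in A_v\}}{|A_v|}\le\delta.
\]

Both $P_vf\defeq\E[f\mid\sigma_{-v}]$ and $Q_v\defeq\Id-P_v$ are orthogonal projections.
The Glauber dynamics $P\defeq\frac1n\sum_vP_v$ is therefore positive semidefinite, and it is irreducible because $q\ge\Delta+2$~\cite{Jer95}.
The Laplacian $L\defeq\sum_vQ_v=n(\Id-P)$ satisfies
\begin{equation}\label{eq:dirichlet}
  \ip f{Lf}=\sum_v\norm{Q_vf}^2
  =\frac12\sum_v\E\Bigl[\frac1{|A_v|}\sum_{c\in A_v}\bigl(f(\sigma)-f(\sigma^{v\gets c})\bigr)^2\Bigr].
\end{equation}

\subsection{The hard-core model}

The \emph{hard-core model} with activities $\lambda_v>0$ is the distribution $\nu(I)\propto\prod_{v\in I}\lambda_v$ on the independent sets of a graph.
Up to the value of the constant, the following result is the inhomogeneous form of the theorem of~\cite{CFYZ21} that is used in~\cite{Yan26}.
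We prove it in Section~\ref{sec:hardcore}.

\begin{theorem}\label{thm:hardcore}
  Let $\rho\in(0,1)$, and let $\nu$ be a hard-core model on a graph with degrees at most $\Delta$ and activities at most $\ee\rho^2/\Delta$.
  Then every function $h$ on independent sets satisfies
  \[
    (1-\rho)^6\Var_\nu(h)\le\E_{I\sim\nu}\sum_{v\in I}\bigl(h(I)-h(I\setminus\{v\})\bigr)^2.
  \]
\end{theorem}

\section{Single-color decomposition}

\subsection{Single-color operators}

For a vertex $v$ and a color $c$, define
\[
  D_{v,c}f\defeq Q_v\bigl(\one\{\sigma_v=c\}\,Q_vf\bigr),\qquad D_c\defeq\sum_vD_{v,c}.
\]
Each $D_{v,c}$ is self-adjoint and positive semidefinite.
The indicators sum to $1$, so $\sum_cD_{v,c}=Q_v$ and $\sum_cD_c=L$.

Given $f$, let $g_{v,c}(\sigma)\defeq(Q_vf)(\sigma^{v\gets c})$ if $c\in A_v$, and $g_{v,c}(\sigma)\defeq0$ otherwise.
This function depends only on $\sigma_{-v}$, and $\one\{\sigma_v=c\}\,Q_vf=\one\{\sigma_v=c\}\,g_{v,c}$.
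Applying $Q_v$ gives
\begin{equation}\label{eq:explicit}
  D_{v,c}f=\bigl(\one\{\sigma_v=c\}-p_{v,c}\bigr)\,g_{v,c}.
\end{equation}

\subsection{Two comparisons: Proof of Theorem~\ref{thm:main}}

The next two lemmas are proved in Sections~\ref{sec:local} and~\ref{sec:hidden}, respectively.

\begin{lemma}[Local comparison]\label{lem:local}
  Every $f\colon\Omega\to\mathbb R$ satisfies
  \[
    \sum_c\norm{D_cf}^2\le\norm{Lf}^2+144\Delta\delta^2\ip f{Lf}.
  \]
\end{lemma}

\begin{lemma}[Global comparison]\label{lem:global}
  If $\rho\in(0,1)$ and $q-\Delta-1\ge\Delta/(\ee\rho^2)$, then every $f\colon\Omega\to\mathbb R$ satisfies
  \[
    \sum_c\norm{D_cf}^2\ge\frac{(1-\rho)^6}3\ip f{Lf}.
  \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Set
  \[
    \rho\defeq(1+\ee\gamma/2)^{-1/2},\qquad
    \kappa_\gamma\defeq\frac{(1-\rho)^6}6,\qquad
    \Delta_0(\gamma)\defeq\max\Bigl\{\frac2\gamma,\frac{144\ee^2}{\kappa_\gamma}\Bigr\}.
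  \]
  For $\Delta\ge\Delta_0(\gamma)$ we have $q-\Delta-1\ge(1/\ee+\gamma/2)\Delta=\Delta/(\ee\rho^2)$.
  Also $\delta\le\ee/\Delta\le1/4$, so $144\Delta\delta^2\le\kappa_\gamma$.
  The two lemmas now give $\norm{Lf}^2\ge(2\kappa_\gamma-\kappa_\gamma)\ip f{Lf}$.
  Taking $f$ to be an eigenfunction of $L$ with eigenvalue $n\gap(P)>0$, we get $n\gap(P)\ge\kappa_\gamma$.
  Since $\mu(\sigma)\ge q^{-n}$, the bound~\eqref{eq:mixing} yields
  \[
    \tmix(P,\varepsilon)\le\Bigl\lceil\frac n{\kappa_\gamma}\Bigl(\frac n2\log q+\log\frac1\varepsilon\Bigr)\Bigr\rceil
    \le\frac n{\kappa_\gamma}\Bigl(n\log q+\log\frac1\varepsilon\Bigr).\qedhere
  \]
\end{proof}

\section{The local comparison}\label{sec:local}

Put $S_{uv}\defeq\sum_c\ip{D_{u,c}f}{D_{v,c}f}$.
Summing over all ordered pairs of vertices, including $u=v$, we have
\[
  \sum_c\norm{D_cf}^2=\sum_{u,v}S_{uv},\qquad\norm{Lf}^2=\sum_{u,v}\ip{Q_uf}{Q_vf}.
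\]

\begin{lemma}\label{lem:nonedge}
  If $u$ and $v$ are equal or non-adjacent, then $S_{uv}\le\ip{Q_uf}{Q_vf}$.
\end{lemma}

\begin{lemma}\label{lem:edge}
  If $u$ and $v$ are adjacent, then $S_{uv}\le\ip{Q_uf}{Q_vf}+72\delta^2\bigl(\norm{Q_uf}^2+\norm{Q_vf}^2\bigr)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
  Add these bounds over all ordered pairs.
  Each vertex lies in at most $2\Delta$ ordered adjacent pairs, and $\sum_v\norm{Q_vf}^2=\ip f{Lf}$.
\end{proof}

\subsection{Single vertices and non-adjacent pairs}

\begin{proof}[Proof of Lemma~\ref{lem:nonedge}]
  Since $Q_v$ is a contraction, $S_{vv}\le\sum_c\norm{\one\{\sigma_v=c\}\,Q_vf}^2=\norm{Q_vf}^2$.

  If $u\ne v$ are non-adjacent, then $\sigma_u$ and $\sigma_v$ are independent given the other colors, so $D_{u,c}$ commutes with $D_{v,c'}$ for all $c,c'$.
  A product of commuting positive semidefinite operators is positive semidefinite.
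  Hence all terms of $\ip{Q_uf}{Q_vf}=\sum_{c,c'}\ip{D_{u,c}f}{D_{v,c'}f}$ are nonnegative, and $S_{uv}$ consists of those with $c=c'$.
\end{proof}

\subsection{Adjacent pairs}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
  It suffices to prove the inequality conditionally on the colors outside $\{u,v\}$, so all expectations and norms in this proof are conditional.
  Subtracting a constant from $f$, we may assume $\E f=0$.
  The pair $(a,b)\defeq(\sigma_u,\sigma_v)$ is uniform on $\{(a,b)\in A\times B:a\ne b\}$ for two color sets with $|A|-1,|B|-1\ge1/\delta$.
  Write $C\defeq A\cap B$, and let $Z\defeq|A||B|-|C|$ be the number of pairs.
  For $c\in C$,
  \begin{equation}\label{eq:marginals}
    \PP(a=c)=\frac{|B|-1}Z,\qquad\PP(b=c)=\frac{|A|-1}Z.
  \end{equation}

  \emph{Functions of one color.}
  For $\phi=\phi(a)$ and $\psi=\psi(b)$, define $[\phi,\psi]\defeq\frac1Z\sum_{c\in C}\phi(c)\psi(c)$.
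  We claim that
  \begin{align}
    \bigl|[\phi,\psi]\bigr|&\le\delta\norm\phi\norm\psi,\label{eq:bracket}\\
    \bigl|\ip\phi\psi+[\phi,\psi]\bigr|&\le\delta^2\norm\phi\norm\psi\qquad\text{if }\E\phi=\E\psi=0.\label{eq:bracket2}
  \end{align}
  The first bound is Cauchy--Schwarz combined with~\eqref{eq:marginals}.
  For the second, note that $\ip\phi\psi+[\phi,\psi]=\frac1Z(\sum_A\phi)(\sum_B\psi)$.
  The condition $\E\phi=0$ says that $|B|\sum_A\phi=\sum_C\phi$, and $|\sum_C\phi|\le Z\norm\phi/(|B|-1)$ by~\eqref{eq:marginals}.
  Multiplying by the analogous bound for $\psi$ and using $Z\le|A||B|$ gives~\eqref{eq:bracket2}.
  Applied to the centered functions, the two bounds show that for arbitrary $\phi(a)$ and $\psi(b)$,
  \begin{equation}\label{eq:cov}
    |\Cov(\phi,\psi)|\le2\delta\norm\phi\norm\psi.
  \end{equation}

  From now on let $\phi\defeq P_vf$ and $\psi\defeq P_uf$.
  These are functions of $a$ and of $b$, respectively, with mean zero and norm at most $\norm f$.
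  Since $\norm{P_u\phi}^2=\Cov(\phi,P_u\phi)$, and similarly for $P_v\psi$, the bound~\eqref{eq:cov} gives
  \begin{equation}\label{eq:contract}
    \norm{P_u\phi}\le2\delta\norm f,\qquad\norm{P_v\psi}\le2\delta\norm f.
  \end{equation}
  We compare both sides of the lemma with $[\phi,\psi]$.

  \emph{The right-hand side.}
  Using $\ip f\phi=\norm\phi^2$ and $\ip f\psi=\norm\psi^2$, and then~\eqref{eq:bracket2}, we obtain
  \begin{equation}\label{eq:rhs}
    \ip{Q_uf}{Q_vf}=\norm{f-\phi-\psi}^2-\ip\phi\psi\ge[\phi,\psi]-\delta^2\norm f^2.
  \end{equation}

  \emph{The left-hand side.}
  Let
  \[
    X_c\defeq p_{u,c}\,g_{u,c}=P_u\bigl(\one\{a=c\}\,Q_uf\bigr),\qquad
    Y_c\defeq p_{v,c}\,g_{v,c}=P_v\bigl(\one\{b=c\}\,Q_vf\bigr),
  \]
  which are functions of $b$ and of $a$, respectively.
  A color used at one endpoint is unavailable at the other, so~\eqref{eq:explicit} gives $(D_{u,c}f)(D_{v,c}f)=X_cY_c$ pointwise.
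  Since $p_{u,c}\le\delta$, we have $\sum_c\norm{X_c}^2\le\delta\,\E\sum_cp_{u,c}\,g_{u,c}^2=\delta\norm{Q_uf}^2\le\delta\norm f^2$, and likewise for $Y_c$.
  By~\eqref{eq:cov} and Cauchy--Schwarz,
  \[
    S_{uv}\le\sum_c\E[X_c]\,\E[Y_c]+2\delta^2\norm f^2.
  \]
  Only colors $c\in C$ contribute.
  For these, $\E X_c=\PP(a=c)\,\phi'(c)$ and $\E Y_c=\PP(b=c)\,\psi'(c)$, where
  \[
    \phi'\defeq P_vQ_uf=\phi-P_v\psi,\qquad\psi'\defeq P_uQ_vf=\psi-P_u\phi
  \]
  have norm at most $\norm f$.
  By~\eqref{eq:marginals}, the sum equals $\tau[\phi',\psi']$ with $\tau\defeq(|A|-1)(|B|-1)/Z\in[1-2\delta,1]$.
  Now
  \[
    \tau[\phi',\psi']=[\phi,\psi]-[P_v\psi,\psi']-[\phi,P_u\phi]-(1-\tau)[\phi',\psi'],
  \]
  and by~\eqref{eq:bracket} and~\eqref{eq:contract} each of the last three terms is at most $2\delta^2\norm f^2$ in absolute value.
  Hence $S_{uv}\le[\phi,\psi]+8\delta^2\norm f^2$.

  Combined with~\eqref{eq:rhs}, this gives $S_{uv}\le\ip{Q_uf}{Q_vf}+9\delta^2\norm f^2$.
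  Finally, $f=Q_uf+P_uQ_vf+P_u\phi$, so~\eqref{eq:contract} and $2\delta\le1/2$ give $\norm f\le2(\norm{Q_uf}+\norm{Q_vf})$.
  Thus $\norm f^2\le8(\norm{Q_uf}^2+\norm{Q_vf}^2)$, and the lemma follows.
\end{proof}

\section{The hidden hard-core model}\label{sec:hidden}

\subsection{Ghost colors}

We recall Yang's construction.
Fix a color $c$, draw $\sigma\sim\mu$, and let $I\defeq\{v:\sigma_v=c\}$.
Keep $\eta_v\defeq\sigma_v$ for $v\notin I$.
Independently for each $v\in I$, draw a \emph{ghost color} $\eta_v$ uniformly from $A_v(\sigma)\setminus\{c\}$.
As $I$ is independent, $\eta$ is a proper coloring, and it does not use $c$.
We recover $\sigma$ as $\eta^I$, the result of painting $I$ with $c$ in $\eta$.

\begin{lemma}[\cite{Yan26}]\label{lem:lift}
  Given $\eta$, the set $I$ follows the hard-core model on $G$ with activities $\lambda_v=1/(|A_v(\eta)|-1)\le1/(q-\Delta-1)$.
\end{lemma}

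\begin{proof}
  Take any proper coloring $\eta$ avoiding $c$ and any independent set $I$.
  Then $\eta^I$ is proper, and $A_v(\eta^I)=A_v(\eta)$ contains both $c$ and $\eta_v$ for every $v\in I$.
  The pair $(\eta,I)$ arises exactly when $\sigma=\eta^I$ and the ghost colors agree with $\eta$.
  This has probability $|\Omega|^{-1}\prod_{v\in I}\lambda_v$.
\end{proof}

\subsection{Orthogonality: Proof of Lemma~\ref{lem:global}}

\begin{lemma}\label{lem:orthogonal}
  Every $f\colon\Omega\to\mathbb R$ satisfies $\E[(D_cf)(\sigma)\mid\eta]=0$.
\end{lemma}

\begin{proof}
  Fix $v$ and condition on $\eta$ and $I\setminus\{v\}$.
  This determines $\sigma_{-v}$, and with it $p_{v,c}(\sigma)$ and $g_{v,c}(\sigma)$.
  If $v$ has a neighbor in $I$, then $\sigma_v\ne c$ and $p_{v,c}(\sigma)=0$.
  Otherwise $c\in A_v(\sigma)=A_v(\eta)$, and by Lemma~\ref{lem:lift} the event $\sigma_v=c$ has conditional probability $\lambda_v/(1+\lambda_v)=1/|A_v(\eta)|=p_{v,c}(\sigma)$.
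  In both cases $D_{v,c}f$ has conditional mean zero by~\eqref{eq:explicit}.
  Average over $I\setminus\{v\}$ and sum over $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
  For each color $c$, let $W_c\defeq\E\Var(f(\sigma)\mid\eta)$, where $\eta$ is constructed from the color $c$.
  Lemma~\ref{lem:orthogonal} gives
  \[
    \ip f{D_cf}=\E\bigl[\bigl(f(\sigma)-\E[f(\sigma)\mid\eta]\bigr)\,(D_cf)(\sigma)\bigr]\le\sqrt{W_c}\,\norm{D_cf}.
  \]
  Summing over $c$ and using Cauchy--Schwarz, we get
  \begin{equation}\label{eq:duality}
    \ip f{Lf}^2\le\Bigl(\sum_cW_c\Bigr)\Bigl(\sum_c\norm{D_cf}^2\Bigr).
  \end{equation}

  The activities in Lemma~\ref{lem:lift} are at most $\ee\rho^2/\Delta$, so for each $\eta$ we may apply Theorem~\ref{thm:hardcore} to $h(I)\defeq f(\eta^I)$.
  Removing $v$ from $I$ recolors $v$ with its ghost color.
  Averaging over $\eta$, we find
  \begin{align*}
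    (1-\rho)^6\,W_c
    &\le\E\sum_{v\in I}\bigl(f(\sigma)-f(\sigma^{v\gets\eta_v})\bigr)^2\\
    &=\sum_v\E\Bigl[\frac{\one\{\sigma_v=c\}}{|A_v|-1}\sum_{c'\in A_v}\bigl(f(\sigma)-f(\sigma^{v\gets c'})\bigr)^2\Bigr].
  \end{align*}
  The indicators disappear when we sum over $c$.
  Since $|A_v|-1\ge\frac23|A_v|$, comparison with~\eqref{eq:dirichlet} gives $(1-\rho)^6\sum_cW_c\le3\ip f{Lf}$.
  Substituting this into~\eqref{eq:duality} proves the lemma.
\end{proof}

\section{Hard-core estimates}\label{sec:hardcore}

It remains to prove Theorem~\ref{thm:hardcore}, and the methods of this section are known.
We bound influences by Weitz's recursion~\cite{Wei06}, as in~\cite{CLV20}, with the square-root potential that yields the constant $\ee$ in~\cite{MP21}.
We then integrate the bound along the localization process behind the field dynamics~\cite{CFYZ21,CE22,CCYZ24,CCCYZ25}.

\subsection{A covariance bound}

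\begin{lemma}\label{lem:cov}
  In the setting of Theorem~\ref{thm:hardcore}, let $m_v\defeq\PP(v\in I)$ and $\beta(\rho)\defeq1+\ee\rho^2/(1-\rho)$.
  Then
  \[
    \sum_vm_v\bigl(\E[h\mid v\in I]-\E h\bigr)^2\le\beta(\rho)\Var(h).
  \]
\end{lemma}

\begin{proof}
  Put $\lambda\defeq\ee\rho^2/\Delta$, fix numbers $x_u\in[-1,1]$, and let $X\defeq\sum_{u\in I}x_u$.
  For the hard-core model on an induced subgraph $H$ and $v\in H$, let $m_v(H)$ be the probability that $v\in I$, and let
  \[
    d_v(H)\defeq\E_H[X\mid v\in I]-\E_H[X\mid v\notin I].
  \]
  List the neighbors of $v$ in $H$ as $u_1,\dots,u_k$, and set $H_i\defeq H-\{v,u_1,\dots,u_{i-1}\}$.
  Abbreviate $m_i\defeq m_{u_i}(H_i)$, $d_i\defeq d_{u_i}(H_i)$, and $M\defeq\sum_im_i$.
  Conditioning a vertex to be absent from $I$ amounts to deleting it.
  Thus $d_v(H)=x_v+\E_{H_{k+1}}X-\E_{H_1}X$ and $\E_{H_i}X-\E_{H_{i+1}}X=m_id_i$, and we get
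  \[
    d_v(H)=x_v-\sum_im_id_i,\qquad
    m_v(H)\le\frac{m_v(H)}{1-m_v(H)}=\lambda_v\prod_i(1-m_i)\le\lambda\ee^{-M}.
  \]
  We show by induction on $|H|$ that $\sqrt{m_v(H)}\,|d_v(H)|\le\sqrt\lambda/(1-\rho)$.
  The hypothesis for the graphs $H_i$, together with $\sum_i\sqrt{m_i}\le\sqrt{\Delta M}$, gives
  \begin{equation}\label{eq:influence}
    |d_v(H)|\le1+\frac{\sqrt{\lambda\Delta M}}{1-\rho}=1+\frac{\rho\sqrt{\ee M}}{1-\rho}.
  \end{equation}
  Multiplying by $\sqrt{m_v(H)}\le\sqrt{\lambda\ee^{-M}}$ and using $\ee M\le\ee^M$ completes the induction.
  As $M\le\Delta\lambda=\ee\rho^2$, the bound~\eqref{eq:influence} also shows that $|d_v(H)|\le\beta(\rho)$.

  Let $H$ now be the whole graph, and let $\Sigma$ be the covariance matrix of the indicators $\one\{v\in I\}$.
  We have $\sum_u\Sigma_{vu}x_u=m_v(1-m_v)\,d_v(H)$, so a suitable choice of signs $x_u$ gives $\sum_u|\Sigma_{vu}|\le\beta(\rho)\,m_v$.
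  Finally, set $y_v\defeq\E[h\mid v\in I]-\E h$, $Y\defeq\sum_{v\in I}y_v$, and $T\defeq\sum_vm_vy_v^2$.
  Then
  \[
    \Cov(h,Y)=T,\qquad\Var(Y)\le\sum_{u,v}|\Sigma_{uv}|\,\frac{y_u^2+y_v^2}2\le\beta(\rho)\,T,
  \]
  and Cauchy--Schwarz gives $T\le\beta(\rho)\Var(h)$.
\end{proof}

\subsection{Random thinning: Proof of Theorem~\ref{thm:hardcore}}

\begin{proof}[Proof of Theorem~\ref{thm:hardcore}]
  For $s\in[0,1]$, form $J$ from $I\sim\nu$ by discarding each element independently with probability $s$, and let $\Phi(s)\defeq\E\Var(h(I)\mid J)$.
  Then $\Phi(0)=0$ and $\Phi(1)=\Var_\nu(h)$.
  For an independent set $J$, define
  \[
    w_J\defeq\sum_{I\supseteq J}\nu(I)\,s^{|I\setminus J|}>0,\qquad
    h_J\defeq\frac1{w_J}\sum_{I\supseteq J}\nu(I)\,s^{|I\setminus J|}\,h(I).
  \]
  The outcome $J$ has probability $(1-s)^{|J|}w_J$, and $\E[h(I)\mid J]=h_J$.
  Therefore
  \[
    \Phi(s)=\E[h^2]-\sum_J(1-s)^{|J|}\,w_Jh_J^2.
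  \]
  Below, $v$ ranges over the vertices outside $J$ for which $J+v\defeq J\cup\{v\}$ is independent.
  Differentiating in $s$ gives $w_J'=\sum_vw_{J+v}$ and $(w_Jh_J)'=\sum_vw_{J+v}h_{J+v}$, and hence $(w_Jh_J^2)'=\sum_vw_{J+v}(2h_Jh_{J+v}-h_J^2)$.
  The factors $(1-s)^{|J|}$ contribute to $\Phi'(s)$ the term
  \[
    \sum_{J\ne\varnothing}|J|(1-s)^{|J|-1}w_Jh_J^2=\sum_J(1-s)^{|J|}\sum_vw_{J+v}h_{J+v}^2.
  \]
  Altogether,
  \begin{equation}\label{eq:derivative}
    \Phi'(s)=\sum_J(1-s)^{|J|}\sum_vw_{J+v}\,(h_{J+v}-h_J)^2.
  \end{equation}
  In particular, $\Phi'(0)$ is the right-hand side of the theorem.

  Let $0<s<1$.
  Given $J$, the set $I\setminus J$ is a hard-core model with activities $s\lambda_v$ on the graph obtained by deleting $J$ and its neighbors.
  In this model $v$ is present with probability $sw_{J+v}/w_J$, and conditioning on its presence changes the mean of $h(I)$ from $h_J$ to $h_{J+v}$.
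  Applying Lemma~\ref{lem:cov} with parameter $\rho\sqrt s$ and averaging over $J$, we obtain from~\eqref{eq:derivative} that $s\,\Phi'(s)\le\beta(\rho\sqrt s)\,\Phi(s)$.
  Equivalently,
  \[
    \frac{\mathrm d}{\mathrm ds}\frac{\Phi(s)}s\le\frac{\ee\rho^2}{1-\rho\sqrt s}\cdot\frac{\Phi(s)}s.
  \]
  Since $\Phi(s)/s\to\Phi'(0)$ as $s\to0$, Gr\"onwall's inequality and the substitution $t=\rho\sqrt s$ give
  \[
    \Phi(1)\le\Phi'(0)\exp\Bigl(\int_0^\rho\frac{2\ee t}{1-t}\,\mathrm dt\Bigr)\le\Phi'(0)\,(1-\rho)^{-6}.\qedhere
  \]
\end{proof}

\section*{AI Methodology}

The proofs and the text of this paper were produced by an AI model. They have not been refereed or formally verified.

\end{document}
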